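\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp distortion bounds for ghost bubble censorship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm and Shende constrained the ghost bubbles in limits of approximately
$J$-holomorphic maps, assuming that the error vanishes near the ghost and obeys
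exponential estimates in the necks. We determine how large the error in a neck may be.
At a branch of multiplicity $m$, the critical quasiconformal distortion is
$\sqrt{1+1/m}$. We also obtain a sharp constraint on the tangent lines at any number of
attaching points. For one attaching point, we allow errors of fixed relative size on the
ghost itself.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A map from a nodal curve is \emph{bare} if it is non-constant on every irreducible
component. A limit of bare maps may have constant components, called \emph{ghost
bubbles}. For holomorphic maps, a ghost leaves a trace on the rest of the limit. We ask how
far from holomorphic the maps can be before this trace disappears.

Fix a smooth almost complex manifold $(X,J)$ of real dimension $2n$, with a Hermitian metric.
Our starting point is the following result, in which domains may have boundary on a
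Lagrangian that is locally the fixed locus of an anti-holomorphic involution.

\begin{theorem}[{Ekholm--Shende \cite[Theorem 1.5]{ES}}]\label{thm:ES}
Let bare maps $u_\alpha\colon S_\alpha\to X$ to a symplectic manifold Gromov converge to a
stable map $u$, and let $C$ be a connected component of the ghost locus. Assume that the
attaching necks are plus-reasonable \cite[Definition 1.3]{ES}, and that
$\bar\partial_Ju_\alpha=0$ on the forming ghost, up to the middle of these necks. Then
either $\partial_Ju$ vanishes on a branch attached to $C$, or two such branches have the
same complex tangent line, or there are at least three such branches.
\end{theorem}

This theorem underlies the curve counts of \cite{bare}. For exactly $J$-holomorphic maps see
\cite{SOB,DW} and, in genus one and two, \cite{Ionel,Zinger,Niu}. In algebraic geometry,
Rezaee and Swaminathan \cite{RS} found an obstruction for any number of attaching points.
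The recent article \cite{HKTY}, which treats orbifold targets, records that its symplectic
analogue was known only in low genus.

We first fix notation. Put $I=\R/2\pi\Z$. Maps are $C^1$ on each component. Gromov
convergence includes convergence of the domains, $C^1$ convergence away from the nodes, and
uniform convergence across the necks. Throughout, bare maps $u_\alpha$ converge to a stable
map $u$, and $C$ is a connected component of its ghost locus, attached at newly formed nodes
$p_1,\dots,p_k$, $k\ge1$. The curve $C$ may be nodal, and its genus means its arithmetic
genus. We use a chart centered at $u(C)$ in which $J$ and the metric are standard at the
origin.

Cut the neck at each $p_i$ along a circle whose distance from both ends tends to infinity,
and let $C_\alpha\subset S_\alpha$ be the part on the side of the ghost. Thus
$u_\alpha|_{C_\alpha}\to0$ uniformly. The remaining part of the neck at $p_i$ is written
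$N_i=[0,T]\times I$, where $T=T_{i,\alpha}$ and the cut is at $s=T$. The necks at newly formed
nodes of $C$ itself are called \emph{internal}.

\begin{definition}
The \emph{distortion} $K_\alpha(Z)$ of $u_\alpha$ on a set $Z$ is the least $K\ge1$ such that
\begin{equation}\label{eq:distortion}
|\bar\partial_Ju_\alpha|\le\tfrac{K-1}{K+1}\,|\partial_Ju_\alpha|\quad\text{on }Z,
\end{equation}
or $\infty$ if there is none. The \emph{drift} of a neck is
$\limsup_\alpha\int\bigl(K_\alpha(\{s\}\times I)-1\bigr)\,ds$.
The sequence is \emph{asymptotically holomorphic on $C$} if
$\limsup K_\alpha(C_\alpha)<\infty$, and $K_\alpha(Z)\to1$ for every compact $Z\subset C$
which avoids the nodes and the $p_i$.
\end{definition}

Condition \eqref{eq:distortion} is invariant under rescaling and involves no derivatives of
the error.

\begin{definition}
Let $v\in\C^n\setminus0$ and $m\ge1$. The neck $N_i$ \emph{carries} $vz^m$ if there are
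$\epsilon_\alpha>0$ and $y_\alpha,w\in\C^n$ such that
\[
\epsilon_\alpha^{-1}\bigl(u_\alpha(T,t)-y_\alpha\bigr)\to ve^{imt}+we^{-imt}
\quad\text{in }H^{1/2}(I).
\]
\end{definition}

This can usually be arranged by the choice of cut. If the branch of $u$ at $p_i$ has
$\partial_Ju=v\neq0$ there, then by a diagonal argument a cut receding slowly from that
branch carries $vz$. Likewise, a $J$-holomorphic branch of multiplicity $m$ gives a neck
carrying its leading term $vz^m$. Under the hypotheses of Theorem \ref{thm:ES}, the cut at
the middle of the neck carries $vz$ whenever $\partial_Ju=v\neq0$, by
\cite[Definition 1.3 and Lemma 3.7]{ES}.

Our first result allows an error of fixed relative size along the necks.

\begin{theorem}\label{thm:poles}
Suppose the sequence is asymptotically holomorphic on $C$.
\begin{enumerate}
\item If each $N_i$ carries $v_iz^{m_i}$, and
\begin{equation}\label{eq:threshold}
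\limsup_\alpha K_\alpha(N_i)<\sqrt{1+1/m_i}\qquad(i=1,\dots,k),
\end{equation}
then $C$ has a non-constant meromorphic function with polar divisor at most $\sum m_ip_i$.
\item If $k=1$ and $\limsup K_\alpha(C_\alpha)<\sqrt2$, then $N_1$ carries no linear term
$vz$.
\end{enumerate}
\end{theorem}

For instance, in (1), a smooth ghost of genus $g$ attached at a single non-Weierstrass point
requires $m_1\ge g+1$. The bound in (2) reads
$|\bar\partial_Ju_\alpha|\le\kappa|\partial_Ju_\alpha|$ with $\kappa<3-2\sqrt2$.

Tangent directions are governed by the drift. We write
$\angle(v,w)=\arccos\frac{|\langle v,w\rangle|}{|v||w|}$ for the angle between the complex
lines spanned by $v$ and $w$.

\begin{theorem}\label{thm:lines}
Suppose that $K_\alpha(C_\alpha)\to1$ and that each $N_i$ carries $v_iz$. Let $\Delta_i$ be
the drift of $N_i$, and $\Delta_0$ the sum of the drifts of the internal necks.
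\begin{enumerate}
\item There is a non-constant meromorphic map $f\colon C\to\C^n$ with polar divisor at most
$\sum p_i$, whose residue $v_i^*$ at $p_i$ is zero or satisfies
$\angle(v_i,v_i^*)\le\Delta_i$.
\item If $C$ has positive genus, then there are linearly dependent nonzero vectors
$v_1',\dots,v_k'$ with $\angle(v_i,v_i')\le\Delta_i+\Delta_0$.
\end{enumerate}
\end{theorem}

In the situation of Theorem \ref{thm:ES} all drifts vanish. So for every $k$, \emph{either
$C$ has genus zero, or the complex derivatives at the attaching points are linearly
dependent}. A stable ghost with $k\le2$ has positive genus, so this contains Theorem
\ref{thm:ES}. Part (1) with zero drift gives the obstruction of \cite{RS} for almost complex
targets and perturbed equations. Theorems \ref{thm:poles} and \ref{thm:lines} also apply to
the double of a ghost with boundary on any totally real submanifold. No involution is
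needed, see Remark \ref{rem:boundary}.

Both theorems are sharp, already for local models in $\C^n$.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, and consider $k$ disks $z\mapsto v_iz^{m_i}$ in $\C^n$, with $v_i\neq0$. In each
of the following cases, the union of these disks with a ghost $(C,p_1,\dots,p_k)$ is a limit
of maps from smooth connected domains, which are asymptotically holomorphic on $C$ and agree
with the disks outside $C_\alpha$.
\begin{enumerate}
\item The ghost is a given smooth stable pointed curve, and $K_\alpha(N_i)\le K_i$ for given
numbers $K_i>1$. Here we assume either that $C$ has a non-constant meromorphic function with
polar divisor at most $\sum m_ip_i$, or that $K_i>\sqrt{1+1/m_i}$ for some $i$.
\item All $m_i=1$, the ghost is smooth of genus one, $K_\alpha(C_\alpha)\to1$, and
$\Delta_i\le\angle(v_i,v_i')$ for given linearly dependent nonzero vectors $v_i'$.
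\end{enumerate}
\end{theorem}

Thus below the threshold \eqref{eq:threshold} the smooth ghosts that occur are exactly those
with $h^0(C,\sum m_ip_i)\ge2$, and above it all smooth ghosts occur.

Finally, for one attaching point the error need not tend to zero anywhere.

\begin{theorem}\label{thm:uniform}
Let the $S_\alpha$ be smooth, and let $C$ be a closed ghost attached at one interior point.
Suppose $u_\alpha$ has distortion at most $K$ on the forming ghost and on its whole attaching
neck. Then $du$ vanishes at the attaching point in each of the following cases:
\begin{enumerate}
\item $K\le5/4$;
\item $K<\sqrt2$, $n=2$, and the $u_\alpha$ are immersions;
\item $K<\sqrt2$ and $C$ has genus one.
\end{enumerate}
\end{theorem}

The constant in (1) depends on neither genus nor dimension. The constant in (2) and (3)
cannot be increased. We expect $K<\sqrt2$ to suffice in general, but have not proved this.
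Nor do we treat equality in \eqref{eq:threshold}.

The main tool in the necks is an indefinite quadratic form in the Fourier coefficients. It is
monotone as long as the growth rates $Km$ and $(m+1)/K$ of two consecutive modes stay apart.
This is an invariant cone argument of the kind used for inertial manifolds \cite{Mik}. It lets
us rescale the ghost to a meromorphic map, the analytic counterpart of the leading
coefficient used in \cite{RS}. The constant $3-2\sqrt2$, and competing radial stretchings of
$z$ and $z^2$, appear in a uniqueness problem for the planar nonlinear Beltrami equation
\cite{ACFJS}.

Rescaling does not give a holomorphic limit in Theorem \ref{thm:uniform}. There we bound the
area in every ball of the target, and use the bound to contract the Gauss map. Maps
satisfying \eqref{eq:distortion} are quasiregular curves in the sense of Pankka
\cite{Pankka}. See \cite{HPP} for results on small distortion and \cite{PP} for bubbling in
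that setting.

\section{Cylinders and Fourier coefficients}\label{sec:cyl}

In this section $u\in H^1([0,T]\times I,\C^n)$ has distortion at most $K$, almost
everywhere, for the standard complex structure. Write $u=\sum_lu_l(s)e^{ilt}$ and
$D=-i\partial_t$, so that $De^{ilt}=le^{ilt}$. We denote by $\|\cdot\|$ the $L^2$ norm on a
circle $\{s\}\times I$ for the measure $dt/2\pi$.

The distortion bound says $|u_s-Du|\le\frac{K-1}{K+1}|u_s+Du|$. Squaring and completing the
square turns it into
\begin{equation}\label{eq:ball}
\bigl|u_s-\tfrac12(K+K^{-1})Du\bigr|\le\tfrac12(K-K^{-1})\,|Du|.
\end{equation}
In particular $|u_s|\le K|Du|$ and $|u_s-Du|\le(K-1)|Du|$. For $m\ge0$ put
\[
Q_m(s)=\sum_{l\in\Z}l|u_l(s)|^2-2\sum_{l=1}^ml|u_l(s)|^2 .
\]
This function is absolutely continuous. By the trace theorem, $|Q_m(s)|$ is bounded by a
constant times the energy of $u$ on a cylinder of length one adjacent to $\{s\}\times I$.

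\begin{lemma}\label{lem:cone}
We have
\begin{equation}\label{eq:Qprime}
\tfrac12Q_m'\ \ge\ K^{-1}\sum_{l\notin[1,m]}l^2|u_l|^2-K\sum_{l=1}^ml^2|u_l|^2 .
\end{equation}
If $Km<\nu<(m+1)/K$, then there is $\delta=\delta(K,m,\nu)>0$ with
\begin{equation}\label{eq:cone}
\bigl(e^{-2\nu s}Q_m\bigr)'\ \ge\ \delta\,e^{-2\nu s}\|du\|^2 .
\end{equation}
Such a $\nu$ exists exactly when $K^2m<m+1$.
\end{lemma}

\begin{proof}
Let $E$ be the isometry which changes the sign of the modes $1,\dots,m$. Then
$\frac12Q_m'=\re\langle u_s,EDu\rangle$. By \eqref{eq:ball} this is at least
\[
\tfrac12(K+K^{-1})\langle Du,EDu\rangle-\tfrac12(K-K^{-1})\|Du\|^2,
\]
which is \eqref{eq:Qprime}. In the resulting lower bound for $\frac12Q_m'-\nu Q_m$, the
coefficient of $l^2|u_l|^2$ is $\nu/l-K$ for $1\le l\le m$, and $K^{-1}-\nu/l$ for the other
$l\neq0$. These numbers have a positive lower bound. Finally $\|du\|\lesssim\|Du\|$.
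\end{proof}

\begin{lemma}\label{lem:decay}
Put $B^2=|Q_0(0)|+|Q_0(T)|$ and $d(s)=\min(s,T-s)$, and let $T\ge2$. With constants depending
only on $K$,
\begin{gather*}
\int_0^Te^{d(s)/K}\|du\|^2\,ds\lesssim B^2,\qquad
|u_0(s)-u_0(T/2)|\lesssim Be^{-d(s)/2K},\\
\int_0^T\sup_t|u(s,t)-u_0(T/2)|\,ds\lesssim B .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:Qprime}, $Q_0'\ge\frac2K\|Du\|^2\ge\frac2K|Q_0|$. Integrate towards $T$ if
$Q_0(s)>0$, and towards $0$ if $Q_0(s)<0$. This gives $|Q_0(s)|\le B^2e^{-2d(s)/K}$. The
energy on $[s,s+1]\times I$ is $\lesssim Q_0(s+1)-Q_0(s)$, and summing gives the first
estimate. The second follows from $|u_0'|\le\|du\|$ and Cauchy--Schwarz. For the third, use
also $\sup_t|u-u_0(s)|\lesssim\|du\|$.
\end{proof}

We next bound the motion of the line spanned by the first Fourier coefficient.

\begin{lemma}\label{lem:drift}
Suppose the distortion on $\{s\}\times I$ is at most $1+\eta(s)$, where
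$\eta\le\eta_*\le\frac18$, and put $\Delta=\int_0^T\eta\,ds$. If $Q_0(0)>0>Q_1(T)$, then $u_1$
never vanishes, and
\[
\angle\bigl(u_1(0),u_1(T)\bigr)\le\Delta+\sqrt{\eta_*\Delta(4+8\Delta)} .
\]
\end{lemma}

\begin{proof}
Put $b=|u_1|$ and $Y=\sum_{l\ne1}l|u_l|^2$, so that $Q_0=Y+b^2$ and $Q_1=Y-b^2$. By Lemma
\ref{lem:cone}, $Q_0>0>Q_1$ on all of $[0,T]$. Hence $b>0$, and $y=Y/b^2$ lies in $(-1,1)$.

Define $\rho\ge0$ by $\rho^2b^2=\sum_{l\neq1}l^2|u_l|^2$. Since $l^2\ge2l$ for $l\ne1$, we have
$2y\le\rho^2$. The bound $\|u_s-Du\|\le\eta(1+\rho)b$ gives
\[
|u_1'-u_1|\le\eta(1+\rho)b,\qquad
\tfrac12Y'\ge\bigl(\rho^2-\eta\rho(1+\rho)\bigr)b^2 .
\]
Therefore
\[
\tfrac12y'=\frac{Y'}{2b^2}-y\frac{b'}b\ \ge\ \tfrac12\rho^2-\eta(1+\rho)^2
\ \ge\ \tfrac14\rho^2-2\eta,
\]
and so $\int\rho^2\le4+8\Delta$. The line $\C u_1$ moves with speed at most $\eta(1+\rho)$.
Now apply Cauchy--Schwarz to $\int\eta\rho$.
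\end{proof}

\section{Censorship for asymptotically holomorphic ghosts}\label{sec:main}

Here we prove Theorems \ref{thm:poles} and \ref{thm:lines}. We pass to subsequences freely.

\subsection{Freezing the complex structure}

\begin{lemma}\label{lem:freeze}
Suppose $\limsup K_\alpha(C_\alpha)<\infty$. Replacing $J$ and the metric by the standard
ones changes distortions on $C_\alpha$ by $o(1)$, uniformly. Moreover, for each neck there are
real linear maps $P_\alpha\to\mathrm{id}$ such that the drift of $P_\alpha u_\alpha$ for the
standard structure is at most the drift of $u_\alpha$ for $J$.
\end{lemma}

\begin{proof}
A change of size $\epsilon$ in the complex structure and metric changes a bounded distortion
by $O(\epsilon)$. The first claim follows because $u_\alpha|_{C_\alpha}\to0$.

Let $x_\alpha$ be the mean of $u_\alpha$ over the middle circle of the neck. Choose
$P_\alpha\to\mathrm{id}$ taking the complex structure and metric at $x_\alpha$ to the standard
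ones. The distortion on $\{s\}\times I$ then changes by
$O(\sup_t|u_\alpha(s,t)-x_\alpha|)$. By Lemma \ref{lem:decay} the integral of this is $O(B)$.
For the necks we consider $B\to0$, since each end either lies in a region where
$u_\alpha\to0$ in $C^1$, or is a cut carrying some $vz^m$, where necessarily
$\epsilon_\alpha\to0$.
\end{proof}

\subsection{Rescaling the ghost}

Let $\lambda_\alpha^2$ be the energy of $u_\alpha$ on the part of $C_\alpha$ obtained by
truncating each $N_i$ at $s=1$. Let $C^\circ$ be $C$ without its nodes and the $p_i$.

\begin{proposition}\label{prop:rescale}
Under the hypotheses of Theorem \ref{thm:poles}(1), there are constants $y_\alpha$ such that a
subsequence of $f_\alpha=(u_\alpha-y_\alpha)/\lambda_\alpha$ converges in
$H^1_{\rm loc}(C^\circ)$. The limit is a non-constant meromorphic map $f\colon C\to\C^n$ with
polar divisor at most $\sum m_ip_i$.
\end{proposition}

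\begin{proof}
We use the standard structure, by Lemma \ref{lem:freeze}. The form $Q_m$ is continuous on
$H^{1/2}(I)$ and negative on $ve^{imt}+we^{-imt}$. So $Q_{m_i}(T)<0$ on $N_i$ for large
$\alpha$. By \eqref{eq:threshold} we may integrate \eqref{eq:cone} with some $\nu_i<m_i+1$:
\begin{equation}\label{eq:growth}
\int_0^Te^{-2\nu_is}\|du_\alpha\|^2\,ds\ \lesssim\ -Q_{m_i}(0)\ \lesssim\ \lambda_\alpha^2 .
\end{equation}
In particular $\lambda_\alpha>0$, and $df_\alpha$ is bounded in $L^2_{\rm loc}(C^\circ)$.

On an internal neck, Lemma \ref{lem:decay} applies to $f_\alpha$ with $B=O(1)$. Hence the
energy of $f_\alpha$ on $[R,T-R]\times I$ tends to zero as $R\to\infty$, uniformly in
$\alpha$. So does the difference of its means over the two boundary circles. The same
estimates hold at a node already present in $S_\alpha$: apply the lemma to both punctured
disks and let $T\to\infty$.

Choose $y_\alpha$ so that $f_\alpha$ has mean zero on a fixed disk in $C^\circ$. As $C$ is
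connected, the Poincar\'e inequality now bounds $f_\alpha$ in $H^1_{\rm loc}(C^\circ)$. Also
$\bar\partial f_\alpha\to0$ in $L^2_{\rm loc}$. By Rellich's theorem and the interior
estimate for $\bar\partial$, a subsequence converges strongly in $H^1_{\rm loc}$ to a
holomorphic map $f$.

By the estimates on the internal necks, $f$ extends over the nodes, with equal values on
their two branches, and no energy is lost there. So $f$ has energy one on the truncated curve
and is non-constant. Finally, \eqref{eq:growth} shows that its pole at $p_i$ has order less
than $\nu_i$, hence at most $m_i$.
\end{proof}

The map $f$ may be constant on all the components of $C$ which carry the genus. In that
case we pass to a smaller curve.

\begin{lemma}\label{lem:descent}
In Proposition \ref{prop:rescale}, suppose that all $m_i=1$, that $C$ has positive genus, and
that the nonzero residues of $f$ are linearly independent. Then there are a smooth rational
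component $C_1$ containing a pole of $f$, and a connected subcurve $C'\not\supset C_1$ of
positive genus which meets the rest of $C$ at a single point $q\in C_1$. Moreover:
\begin{enumerate}
\item The derivative $v_q$ of $f|_{C_1}$ at $q$ is a nonzero linear combination of the
residues of $f$ on $C_1$.
\item If $q$ is newly formed, then its neck, regarded as an attaching neck of $C'$, can be cut
so as to carry $v_qz$. Otherwise $C'$ contains some $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some linear function $\phi$ of $f$ has exactly one pole on $C$, and this pole is simple. Let
$C_1$ be the component containing it. On the normalization of $C_1$ the function $\phi$ has
degree one. So $C_1$ is smooth and rational, and $\phi|_{C_1}$ is an isomorphism to
$\C P^1$. On each connected component of $\overline{C\setminus C_1}$ the function $\phi$ is
constant, so each of them meets $C_1$ only once. Their genera therefore add up to that of $C$.
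Let $C'$ be one of positive genus.

Up to a constant, $f|_{C_1}$ takes values in the span of its residues, and $d\phi(q)\neq0$.
This proves (1).

If $q$ is newly formed, then the traces of $f_\alpha$ on each fixed small circle around $q$ in
$C_1$ converge in $H^{1/2}$ to that of $f=f(q)+v_qz+O(z^2)$. A diagonal argument gives the
cut. If $q$ is not newly formed and $C'$ contains no $p_i$, then $C'$ is the limit of closed
subcurves of $S_\alpha$. On these, $\int|\partial u_\alpha|^2=\int|\bar\partial u_\alpha|^2$
by Stokes' theorem. Finite distortion then makes $u_\alpha$ constant there, although it is
bare.
\end{proof}

The arguments above use neither stability nor the maximality of $C$. So they apply again to
$C'$, whose attaching necks are the $N_i$ with $p_i\in C'$ together with the neck at $q$, if
there is one.

\subsection{Proofs of the censorship theorems}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
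For (1), take a non-constant coordinate of the map $f$ from Proposition \ref{prop:rescale}.

In (2), $C$ has positive genus by stability. Suppose $N_1$ carries a linear term. Lemma
\ref{lem:descent} gives a proper subcurve $C'$ of positive genus which does not contain $p_1$.
So $C'$ has exactly one attaching neck, which carries a linear term and has limiting
distortion less than $\sqrt2$. This step can be repeated indefinitely, but $C$ has only
finitely many components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Take $f$ from Proposition \ref{prop:rescale}. If $v_i^*\neq0$, then in the coordinates of
$N_i$ we have $f=v_i^*e^{s+it}+O(1)$, up to a scalar normalization of the residue. Hence
$Q_0(s_0)>0$ for $f$ at some fixed $s_0$. For large $\alpha$, the maps $P_\alpha f_\alpha$,
with $P_\alpha$ from Lemma \ref{lem:freeze}, satisfy $Q_0(s_0)>0>Q_1(T)$. Their first Fourier
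coefficients at $s_0$ and $T$ span lines tending to $\C v_i^*$ and $\C v_i$. Lemma
\ref{lem:drift}, with $\eta_*\to0$, gives $\angle(v_i,v_i^*)\le\Delta_i$. This proves (1).

We prove (2) by induction on the number of components of $C$. We put $v_i'=v_i$ unless
another choice is stated. If the nonzero $v_i^*$ are dependent, take $v_i'=v_i^*$ for these
$i$. Otherwise use Lemma \ref{lem:descent} and apply the inductive hypothesis to $C'$. If $q$
is not newly formed, we get dependent vectors $v_j'$, for $p_j\in C'$, and are done.

If $q$ is newly formed, we get a dependent family consisting of vectors $v_j'$, for
$p_j\in C'$, which satisfy the required bounds, and one further vector $v_q'$. The neck at
$q$ is internal to $C$ but not to $C'$, so $\vartheta=\angle(v_q,v_q')\le\Delta_0$. There is a
unitary map $W$ taking $\C v_q$ to $\C v_q'$ whose eigenvalues lie in
$\{1,e^{\pm i\vartheta}\}$, namely a rotation in the span of these two vectors. It moves
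every line by at most $\vartheta$. Put $v_i'=Wv_i^*$ for the poles $p_i\in C_1$. Then
$\angle(v_i,v_i')\le\Delta_i+\Delta_0$, and $v_q'$ is a nonzero combination of these $v_i'$.
Substituting it in the relation for $C'$ gives a nontrivial relation among
$v_1',\dots,v_k'$.
\end{proof}

\begin{remark}\label{rem:boundary}
Suppose the forming ghost has boundary on a totally real submanifold $L$ of dimension $n$.
Take the metric so that $TL\perp JTL$, as holds for a Lagrangian and a compatible $J$. Choose
the chart so that $L=\R^n$ and $J=i$ along $L$, and double $u_\alpha|_{C_\alpha}$ by complex
conjugation. The double is Lipschitz. On the mirror half we measure distortion using the
mirror images of $J$ and the metric, which agree with the originals along $L$. A neck of the
double either lies in one half, or is invariant under reflection, in which case
$x_\alpha\in L$. So Lemma \ref{lem:freeze} still holds, and it is the only place where $J$
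was used. Thus Theorems \ref{thm:poles} and \ref{thm:lines} hold with hypotheses and
conclusions read on the double.
\end{remark}

\section{Censorship with distortion on the ghost}\label{sec:uniform}

In this section we prove Theorem \ref{thm:uniform}.

\subsection{Capping off the neck}
Let $\Sigma$ be a closed connected Riemann surface with a point $\infty$, and let $1/z$ be a
local coordinate at that point. A \emph{$K$-model} is a $C^1$ map
$U\colon\Sigma\setminus\infty\to\C^n$ of distortion at most $K$ such that, for some $v\neq0$,
we have $U=vz+o(|z|)$ and $dU=v\,dz+o(1)$ as $z\to\infty$. It has a \emph{flat end} if $U=vz$
near $\infty$.

\begin{lemma}\label{lem:cap}
In the setting of Theorem \ref{thm:uniform}, suppose $du\neq0$ at the attaching point. Then
for every $K'>K$ there is a $K'$-model with flat end whose genus is that of $C$. It is an
immersion if the $u_\alpha$ are.
\end{lemma}

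\begin{proof}
Let $vz+w\bar z$ be the linear part of $u$ at the attaching point. Then
$|w|\le\frac{K-1}{K+1}|v|$, so $v\ne0$. If $r_\alpha\to0$ slowly enough, then
$r_\alpha^{-1}u_\alpha(r_\alpha z)\to vz+w\bar z$ in $C^1$ on $1\le|z|\le2$. Fix a large
$\alpha$. Keep $r_\alpha^{-1}u_\alpha$ on the ghost side of this annulus, and interpolate to
$vz+w\bar z$ across it. Continue over $|z|\ge2$ by $vz+\chi(\log|z|)w\bar z$, where $\chi$
decreases slowly from $1$ to $0$. Each of these steps, as well as freezing $J$, raises the
distortion bound by an arbitrarily small amount.
\end{proof}

By stability $C$ has positive genus. So it remains to exclude the corresponding models.

\subsection{Area estimates}
Consider finitely many smooth loops $\gamma_j\colon I\to\C^n$ of constant speeds $\ell_j$,
with Fourier coefficients $\gamma_{j,l}$. Put
\[
M_j=\sum_ll\,\gamma_{j,l}\gamma_{j,l}^*,\qquad a_j=\tr M_j,
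\]
and let $\ell$, $M$, $a$ be the sums of the $\ell_j$, $M_j$, $a_j$. The total length is
$2\pi\ell$. For a unit vector $e$, the number $\pi\langle Me,e\rangle$ is the signed area
enclosed by the projection of the loops to $\C e$. We write $\lambda_{\max}$ for the largest
eigenvalue of a Hermitian matrix. The next lemma follows Hurwitz's proof of the isoperimetric
inequality; for its second estimate compare \cite{Brockett}.

\begin{lemma}\label{lem:loops}
We have $\ell^2\ge a$ and $\ell^2\ge2a-\lambda_{\max}(M)$. If the loops lie on a sphere of
radius $r$, then also $\ell^2\ge3a-2r^2$.
\end{lemma}

\begin{proof}
Since $\ell_j^2=\sum_ll^2|\gamma_{j,l}|^2$, we have $a_j\le\ell_j^2$. This gives the first
claim.

Let $\gamma_1$ be the longest loop, and $e$ a unit vector with $\gamma_{1,1}\in\C e$. Then
\[
\langle M_1e,e\rangle\ge|\gamma_{1,1}|^2+\sum_{l<0}l|\gamma_{1,l}|^2
\ge\sum_l(2l-l^2)|\gamma_{1,l}|^2=2a_1-\ell_1^2 .
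\]
For $j>1$ we have
$2a_j-\langle M_je,e\rangle\le2\sum_{l>0}l|\gamma_{j,l}|^2\le2\ell_j^2\le2\ell_1\ell_j$.
Adding these estimates gives the second claim.

For the third, we may use the unit sphere about $0$, so that $\sum_l|\gamma_{j,l}|^2=1$.
Cauchy--Schwarz gives $a\le\ell$, which suffices unless $1<\ell<2$. Assume then that
$1<\ell<2$. The inequality $(l-1)(l-2)\ge0$ gives $3a_1\le\ell_1^2+2$. If $\ell_1\ge1$, put
$\tau=\ell-\ell_1\le\ell_1$; then $3a\le\ell_1^2+2+3\tau^2\le\ell^2+2$. If $\ell_1<1$, put
$\tau=\ell-1<1$. By convexity $a\le\sum\ell_j^2\le1+\tau^2$, and again
$3a\le3+3\tau^2\le\ell^2+2$.
\end{proof}

Let $U$ be a smooth immersed $K$-model, and put $c=2/(K+K^{-1})$. The standard symplectic form
pulls back with density $|U_z|^2-|U_{\bar z}|^2$, while the area density is at most
$|U_z|^2+|U_{\bar z}|^2$. Hence $U^*\omega\ge c\,d\mathrm{Area}$. For $x\in\C^n$ put
\[
\Omega(x,r)=\{|U-x|<r\},\qquad a(r)=\frac1\pi\int_{\Omega(x,r)}U^*\omega .
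\]
For almost every $r$ the boundary of $\Omega(x,r)$ is a finite union of smooth loops. They
define $\ell(r)$ and $M(r)$, and $\tr M(r)=a(r)$ by Stokes' theorem. The function $a$ is
nondecreasing, and the coarea formula gives
\begin{equation}\label{eq:coarea}
a'(r)\ge2c\,\ell(r)\quad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{lem:density}
If $\Theta>1$ and $c^2(3\Theta-2)>\Theta^2$, then $a(r)\le\Theta r^2$ for all $x$ and $r$. In
particular, if $K<\sqrt2$ then $U$ is an embedding.
\end{lemma}

\begin{proof}
Where $a>\Theta r^2$, Lemma \ref{lem:loops} and \eqref{eq:coarea} give
$a'\ge2cr\sqrt{3\Theta-2}>2\Theta r$. As $a$ is monotone, it follows that once $a-\Theta r^2$
is positive, it remains so for all larger $r$. But $a(r)/r^2\to1$ as $r\to\infty$.

If $K<\sqrt2$ then $c^2>8/9$, and we can take $\Theta=4/3$. At a double point we would have
$\liminf_{r\to0}a(r)/r^2\ge2c>4/3$. So the proper immersion $U$ is injective.
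\end{proof}

\subsection{Contracting the Gauss map}

\begin{proposition}\label{prop:genus0}
Let $\kappa=\frac{K-1}{K+1}$, and suppose that $c^2\ge0.95$ and
$(1-\kappa^2)^{-1}\le\beta:=1.02$. Then every $K''$-model with flat end and $K''<K$ has genus
zero.
\end{proposition}

\begin{proof}
Take a holomorphic immersion $h\colon\Sigma\setminus\infty\to\C^2$, which exists by
Riemann--Roch. Let $\chi$ be a compactly supported cut-off function, equal to $1$ outside
the flat end. For small $\epsilon$, the map $(U,\epsilon\chi h)$ is an immersed model in
$\C^{n+2}$ of distortion less than $K$. Real analytic maps are dense in the strong $C^1$
topology \cite[Chapter 2, Section 5]{Hirsch}. So, after enlarging $n$, we may assume that $U$
is a real analytic immersed $K$-model. It is an embedding by Lemma \ref{lem:density}.

Consider the positive semidefinite matrix
\[
H(x,r)=\frac1\pi\int_{\Omega(x,r)}U_zU_z^*\ \tfrac i2\,dz\wedge d\bar z ,
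\]
whose integrand is independent of the local coordinate. By analyticity the level sets of
$|U-x|$ have measure zero, so $H$ and $a$ are continuous. Stokes' theorem gives $M\le H$.
Moreover $H$ increases with $r$, and each increment of $\tr H$ is at most $\beta$ times the
corresponding increment of $a$.

We claim that
\begin{equation}\label{eq:gap}
\lambda_{\max}H(x,r)>\tfrac12\tr H(x,r)\qquad\text{for $x$ in the image of $U$ and $r>0$.}
\end{equation}
Suppose this fails at $r_0$, and rescale so that $a(r_0)=2$. Then $\lambda_{\max}M(r)$ is at
most $\beta$ for $r\le r_0$, and at most $\beta+\beta(a(r)-2)$ for $r\ge r_0$. Lemma
\ref{lem:loops} gives $\ell^2\ge\psi(a)$, where
\[
\psi(a)=\begin{cases}a,&0\le a\le\beta,\\ 2a-\beta,&\beta\le a\le2,\\
(2-\beta)a+\beta,&a\ge2.\end{cases}
\]
Let $r_1$ be the radius with $a(r_1)=6$. Since $a(r)>0$ for $r>0$, we can integrate
\eqref{eq:coarea} to get
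\[
c\,r_1\le\int_0^6\frac{da}{2\sqrt{\psi(a)}}
=\frac{\sqrt{1.02}+\sqrt{2.98}}2+\frac{\sqrt{6.9}-\sqrt{2.98}}{0.98}<2.29 .
\]
Hence $a(r_1)/r_1^2>5.7/2.29^2>1.08$. But Lemma \ref{lem:density} applies with $\Theta=1.08$,
because $0.95\cdot1.24>1.08^2$. This contradiction proves \eqref{eq:gap}.

By \eqref{eq:gap} the top eigenvalue of $H(U(y),r)$ is simple. Its eigenline $G_r(y)$
therefore depends continuously on $(y,r)$. As $r\to0$, it tends locally uniformly to
$G_0(y)=\C U_z(y)$, because $U$ is an embedding. It tends to $\C v$ as $y\to\infty$ with $r$
bounded, since $\Omega(U(y),r)$ then leaves every compact set. It also tends to $\C v$,
uniformly in $y$, as $r\to\infty$. Indeed, $\ell^2\ge a$ and \eqref{eq:coarea} give
$\tr H\ge a\ge c^2r^2$, while each compact part of the surface makes a bounded contribution to
$H$.

Thus $G_0\colon\Sigma\to\C P^{n-1}$ is homotopic to a constant. On the other hand,
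$\partial U$ has no zeros and has a double pole at $\infty$. It identifies
$G_0^*\mathcal O(-1)$ with $T\Sigma(-2\infty)$, which has degree $-2g(\Sigma)$. So
$g(\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose $du\neq0$ at the attaching point. Let $U$ be the model from Lemma \ref{lem:cap}, with
$K'$ close to $K$. It has genus $g\ge1$.

(1) For $K=5/4$ we have $c^2=1600/1681>0.95$ and $(1-\kappa^2)^{-1}=81/80<1.02$. These
inequalities persist for slightly larger $K$, so Proposition \ref{prop:genus0} gives $g=0$.

(2) After a $C^1$-small smoothing, Lemma \ref{lem:density} shows that $U$ is a symplectic
embedding in $\C^2$, equal to the line $\C v$ outside a compact set. Trivialize its tangent and
normal bundles at infinity by constant vectors. Their relative Chern numbers then add up to
zero, and that of the tangent bundle is $-2g$. That of the normal bundle is the intersection
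number of the surface with its translate by a small vector orthogonal to $v$. This number
does not change as the vector is lengthened, and a distant translate is disjoint from the
surface. Hence $g=0$.

(3) Write $\Sigma=\C/\Lambda$, with coordinate $w$ and with the point $\infty$ at $w=0$. Near
$0$ the map $U$ is holomorphic with a simple pole. Put $\mu=U_{\bar w}U_w^*/|U_w|^2$ where
$U_w\neq0$, and $\mu=0$ elsewhere. Then $U_{\bar w}=\mu U_w$, the matrix $\mu$ vanishes near
$0$, and its norm is at most $\frac{K'-1}{K'+1}$.

Let $\mathcal S=\partial_w\partial_{\bar w}^{-1}$ on $L^2(\Sigma)$, defined to be zero on
constants. By Fourier series it has norm one. So for each $e\in\C^n$ the equation
$\xi=\mu^{T}(e+\mathcal S\xi)$ has a unique solution $\xi\in L^2(\Sigma,\C^n)$. The form
$(e+\mathcal S\xi)\,dw+\xi\,d\bar w$ is closed. It has a primitive
$F_e\in H^1_{\rm loc}(\C,\C^n)$, which satisfies $\partial_{\bar w}F_e=\mu^T\partial_wF_e$.
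Thus $F_e$ has distortion at most $K'$, is holomorphic near $0$, and satisfies
$dU^T\wedge dF_e=0$.

Stokes' theorem on the complement of a small disk in $\Sigma$ shows that $U^TdF_e$ has zero
residue at $0$. That is, $v^TF_e'(0)=0$. So the linear map $e\mapsto F_e'(0)$ is not
surjective, and $F_e'(0)=0$ for some $e\neq0$.

Consider this $F_e$ in the coordinates $w=e^{s+it}$. We have $Q_1=O(e^{4s})$ as
$s\to-\infty$. Since $dF_e$ is periodic, $Q_1=O(e^{2s})$ as $s\to\infty$. Choose $\nu$ with
$K'<\nu<2/K'$ and integrate \eqref{eq:cone} over $\R$. Both boundary terms vanish, so $F_e$ is
constant. But $\partial_wF_e$ has mean $e\neq0$.
\end{proof}

\section{Perturbations creating ghosts}\label{sec:sharp}

We build the necks for Theorem \ref{thm:sharp} from four pieces. Each is described in the
direction of increasing $s$, that is, away from the ghost. Put $\zeta=s+it$ and let $l\ge1$.
We use repeatedly that a term can be cut off over a unit cylinder, at an arbitrarily small
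cost in distortion, if its $C^1$ norm there is small enough compared to the minimum of the
derivative of the remaining terms.

\begin{enumerate}
\item[(a)] \emph{Discarding lower terms.} A holomorphic map $ve^{l\zeta}+O(e^{(l-1)s})$ can be
changed to $ve^{l\zeta}$ over $[R,R+1]\times I$. The distortion tends to $1$ as $R\to\infty$.

\item[(b)] \emph{Turning.} Consider $v(s)e^{l\zeta}$, where $\langle v',v\rangle=0$ and
$\C v(s)$ follows a shortest path between two given lines. Here
$|\bar\partial|/|\partial|\le|v'|/(2l|v|)$. As the path is traversed more slowly, the
distortion tends to $1$, and the limiting drift is at most the angle between the lines.

\item[(c)] \emph{Raising the order.} In $(e^{l\zeta},e^{(l+1)\zeta})$, cut off the second
component at $s\ll0$ and the first at $s\gg0$. This passes from order $l$ to order $l+1$, with
distortion as close to $1$ as we like.

\item[(d)] \emph{Lowering the order.} Let $K>\sqrt{1+1/l}$, and consider
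\[
\bigl(e^{l(Ks+it)},\ e^{(l+1)(s/K+it)}\bigr).
\]
Each component has distortion $K$, hence so does the pair. Since $lK>(l+1)/K$, we may cut off
the first component at $s\ll0$ and the second at $s\gg0$. A map $e^{j(\varphi(s)+it)}$ with
$K^{-1}\le\varphi'\le K$ has distortion at most $K$, so at both ends we can then bend the
slope back to $1$. This passes from order $l+1$ to order $l$, with distortion as close to $K$
as we like.
\end{enumerate}
These pieces can be concatenated after applying unitary maps and scalings.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Use coordinates $e^{-\zeta}$ on $C$ centered at the points $p_i$, and start from a
non-constant meromorphic map $f\colon C\to\C^n$ with poles only at the $p_i$.

In (1), under the first assumption, take $f$ with polar divisor at most $\sum m_ip_i$. Under
the second, use Riemann--Roch to take $f$ with its only pole at a point $p_i$ for which
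$K_i>\sqrt{1+1/m_i}$. In (2), choose $v_i^*\in\C v_i'$, not all zero, with $\sum v_i^*=0$. Let
$f$ be an elliptic function with at most simple poles and with these residues.

Given a large $R$, we modify $f$ in the regions $s\ge R$. If $f$ has no pole at $p_i$, we
first add $\epsilon'v_ie^\zeta$, switched on over $[R,R+1]\times I$. Since $df\ne0$ there,
this costs arbitrarily little distortion when $\epsilon'$ is small. Now there is a pole at
each $p_i$, and (a) reduces it to a monomial. We bring its order to $m_i$ by (c) or (d), and
its direction to $\C v_i$ by (b). The piece (d) is needed only where $K_i>\sqrt{1+1/m_i}$, and
only with $l\ge m_i$, so the distortion stays below $K_i$. In case (2) neither (c) nor (d) is
needed, and the cut-offs contribute arbitrarily little drift.

The result is a map $U_R\colon C\setminus\{p_1,\dots,p_k\}\to\C^n$. It is holomorphic outside
the regions $s\ge R$, and near $p_i$ it equals $b_iv_ie^{m_i\zeta}$ for some $b_i\in\C^*$.
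For $\epsilon>0$ put $z=(\epsilon b_i)^{1/m_i}e^\zeta$ on the $i$-th end, and truncate that end
at $|z|=1$. Then $\epsilon U_R=v_iz^{m_i}$ beyond the modified region, and we place the cut
there. Let $R_\alpha\to\infty$, and let $\epsilon_\alpha\to0$ sufficiently fast. The maps
$u_\alpha=\epsilon_\alpha U_{R_\alpha}$ have the required limit and bounds.
\end{proof}

\begin{remark}
For $k=m_1=1$ and $K_1>\sqrt2$, we can start from a meromorphic immersion
$f\colon C\setminus p_1\to\C^2$. The $u_\alpha$ are then immersions, and they converge to a
flat disk with an arbitrary smooth ghost of positive genus attached. So $\sqrt2$ cannot be
increased in parts (2) and (3) of Theorem \ref{thm:uniform}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACFJS} K. Astala, A. Clop, D. Faraco, J. J\"a\"askel\"ainen and L. Sz\'ekelyhidi Jr.,
\emph{Uniqueness of normalized homeomorphic solutions to nonlinear Beltrami equations},
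Int. Math. Res. Not. (2012).

\bibitem{Brockett} R. Brockett, \emph{Control theory and singular Riemannian geometry}, in
New Directions in Applied Mathematics, Springer, 1982.

\bibitem{DW} A. Doan and T. Walpuski, \emph{Counting embedded curves in symplectic
$6$-manifolds}, arXiv:1910.12338.

\bibitem{SOB} T. Ekholm and V. Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{ES} T. Ekholm and V. Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{bare} T. Ekholm and V. Shende, \emph{Counting bare curves}, arXiv:2406.00890.

\bibitem{HPP} S. Heikkil\"a, P. Pankka and E. Prywes, \emph{Quasiregular curves of small
distortion in product manifolds}, arXiv:2106.11871.

\bibitem{Hirsch} M. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{HKTY} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Obstructions to smoothing
orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

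\bibitem{Ionel} E. Ionel, \emph{Genus $1$ enumerative invariants in $\mathbb P^n$ with fixed
$j$ invariant}, Duke Math. J. 94 (1998).

\bibitem{Mik} M. Miklav\v ci\v c, \emph{A sharp condition for existence of an inertial
manifold}, J. Dynam. Differential Equations 3 (1991).

\bibitem{Niu} J. Niu, \emph{Refined convergence for genus-two pseudo-holomorphic maps},
Ph.D. thesis, Stony Brook University, 2016.

\bibitem{Pankka} P. Pankka, \emph{Quasiregular curves}, arXiv:1909.08221.

\bibitem{PP} P. Pankka and J. Pim, \emph{Nodal resolution of quasiregular curves via bubble
trees}, arXiv:2510.02927.

\bibitem{RS} F. Rezaee and M. Swaminathan, \emph{An obstruction to smoothing stable maps},
arXiv:2407.01845.

\bibitem{Zinger} A. Zinger, \emph{A sharp compactness theorem for genus-one
pseudo-holomorphic maps}, Geom. Topol. 13 (2009).

\end{thebibliography}

\end{document}
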